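\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\newcommand{\co}{\operatorname{co}}
\newcommand{\ws}{weak\mbox{$^*$}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\title{\bf A short proof of the one-side James' compactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cascales, Orihuela and P\'erez:
{\it in a Banach space with \ws\ convex block compact dual ball, two bounded closed convex sets at positive distance are weakly compact provided that each functional strictly separating them attains, on both sets, the extremum facing the other set.}

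\noindent A non-attaining functional is obtained as the sum of a series whose coefficients are given by the intermediate value theorem. The only tools from functional analysis are the Hahn--Banach and Banach--Alaoglu theorems. A variant of the argument covers all Banach spaces, and so also proves James' theorem.
\end{abstract}

\section{Introduction}
\label{intro}

By James' theorem \cite{jam}, {\it a bounded closed convex subset of a Banach space is weakly compact as soon as all continuous linear functionals attain their suprema on it}. Many proofs are known, some of them for restricted classes of spaces (see \cite{pry}, \cite{jam72}, \cite{sim}, \cite{fon-lin}, \cite{mor}, \cite{kal}, \cite{moo11} and the exposition \cite{moo-whi}). Delbaen asked whether, in $\LL^1$, it is enough to test the functionals that separate the set from the origin.

\begin{que}[Delbaen, see \cite{cop}]
\label{que:Delbaen}
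Suppose that $A\subset \LL^1(\PP)$, with $\PP$ a probability, is bounded, closed, convex and misses the origin. If $\inf_{X\in A}\E[XY]$ is a minimum for each $Y\in\LL^\infty(\PP)$ that makes it positive, must $A$ be uniformly integrable?
\end{que}

Cascales, Orihuela and P\'erez showed that it must, as a consequence of the following result.

\begin{thm}[{\cite[Theorem 2]{cop}}]
\label{thm:main}
Suppose that the dual unit ball of the Banach space $E$ is \ws\ convex block compact, and that $A,B\subset E$ are nonempty bounded closed convex sets with $d(A,B)>0$. Assume that $\inf(x^*,A)$ and $\sup(x^*,B)$ are both attained whenever $x^*\in E^*$ satisfies
\[ \sup(x^*,B)<\inf(x^*,A). \]
Then $A$ and $B$ are weakly compact.
\end{thm}

Their proof passes through one-side versions of four results: the Bishop--Phelps theorem, the (I)-generation theorem of Fonf and Lindenstrauss, the Rainwater--Simons theorem and a theorem of Godefroy's type. Moors \cite{moo17} later removed the hypothesis on the dual ball. His argument (see also \cite{moo-whi}) reduces the statement to James' theorem by a change of variables. It is short, but it leaves the construction of a non-attaining functional to James' theorem. Orihuela \cite{ori} obtained a related conic theorem by adapting the construction of James and Pryce.

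The purpose of this note is to prove Theorem \ref{thm:main} directly, by making that construction easy. In the arguments of James, Pryce and Simons, the coefficients of a series are fixed in advance and its terms are selected by successive approximate minimizations over convex hulls. In the approach by (I)-generation, this work is done by the Bishop--Phelps theorem. We instead \emph{fix the terms and choose the coefficients}, so that the $n$-th partial sum has infimum exactly $1+2^{-n}$ on $A-B$. At each point the partial sums are eventually nondecreasing, so the sum has infimum $1$ and never takes this value. Since $1>0$, the sum separates $A$ from $B$, and the one-side hypothesis requires no extra work. The proof uses neither James' theorem nor Simons' inequality, and none of the theorems of Bishop--Phelps, Krein--Milman or Eberlein--\v{S}mulian.

Section \ref{sec:construction} contains this choice of coefficients, which is the new step; we have not found it in the literature. The levels $1+2^{-n}$ were suggested by the shrinking radii in the proofs of (I)-generation in \cite{moo11} and \cite[Section 3]{cop}.

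In Section \ref{sec:james} we complete the proof of Theorem \ref{thm:main}. The ingredients there are known: the passage to the difference of the two sets is taken from \cite{cop}, the triangular sequences of Lemma \ref{lem:triangular} go back to James \cite{jam,jam64}, and Morillon \cite[Section 2.1]{mor} combines them with convex block compactness as we do.

Section \ref{sec:general} is not needed for Theorem \ref{thm:main}. It shows that the same choice of coefficients gives Moors' extension to arbitrary Banach spaces.

\subsection{Notation and terminology}

Throughout, $E$ is a real Banach space, regarded as a subspace of $E^{**}$. For a real function $g$ on a set $C$, the symbols $\inf(g,C)$ and $\sup(g,C)$ stand for its infimum and supremum, and $d$ is the norm distance between sets or points.

A \emph{convex block subsequence} of $(u_n^*)_{n\in\N}$ is a sequence $(v_n^*)_{n\in\N}$ with $v_n^*\in\co\{u_k^*\colon k\in F_n\}$, where the $F_n$ are pairwise disjoint finite subsets of $\N=\{1,2,\dots\}$. The dual unit ball is \emph{\ws\ convex block compact} if each sequence in it, or equivalently each bounded sequence in $E^*$, has a \ws-convergent convex block subsequence.

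\section{One-side non-attaining functionals}
\label{sec:construction}

\begin{pro}
\label{pro:key}
Let $C\subset E$ be bounded and let $y_0^*\in E^*$ satisfy $\inf(y_0^*,C)=2$. Suppose that $(d_n^*)_{n\in\N}$ is a bounded sequence in $E^*$ such that:
\begin{enumerate}
\item[(i)] for each $c\in C$, we have $d_n^*(c)\geq 0$ for all large $n$;
\item[(ii)] for each $n$, there is $c\in C$ with $d_k^*(c)\leq -1$ for all $k\leq n$.
\end{enumerate}
Then some $y^*\in E^*$ has $\inf(y^*,C)=1$ and does not attain this infimum.
\end{pro}

\begin{proof}
We choose $t_1,t_2,\ldots>0$ successively so that the functionals $y_n^*:=y_{n-1}^*+t_nd_n^*$ satisfy
\[ \inf(y_n^*,C)=1+2^{-n}. \]
The intermediate value theorem allows this: the function $t\mapsto\inf(y_{n-1}^*+td_n^*,C)$ is continuous because $C$ is bounded, equals $1+2^{1-n}$ at $t=0$, and tends to $-\infty$ as $t\to+\infty$ by (ii).

Evaluating $y_n^*$ at the point $c$ given by (ii), we get
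\[ 1<y_n^*(c)\leq \sup(y_0^*,C)-(t_1+\dots+t_n). \]
Hence $\sum_n t_n<\infty$, and $(y_n^*)$ converges in norm to some $y^*$, which has $\inf(y^*,C)=1$. For any $c\in C$, the numbers $y_n^*(c)$ exceed $1$ and, by (i), are eventually nondecreasing. So $y^*(c)>1$.
\end{proof}

\section{One-side James' theorem}
\label{sec:james}

The directions $d_n^*$ will come from the following classical lemma, which we prove for completeness.

\begin{lem}
\label{lem:triangular}
Let $C\subset E$ be bounded and not weakly relatively compact, and let $R>0$. There are a bounded sequence $(u_n^*)_{n\in\N}$ in $E^*$ and a sequence $(c_m)_{m\in\N}$ in $C$ with
\[ u_n^*(c_m)=0 \ \text{ if } m<n, \qquad u_n^*(c_m)>R \ \text{ if } m\geq n. \]
\end{lem}

\begin{proof}
The \ws-closure of $C$ in $E^{**}$ is \ws-compact, so it contains a point $z\notin E$. As $E$ is complete, $\delta:=d(z,E)>0$. Suppose that $u_k^*$ and $c_k$ have been chosen for $k<n$, with $z(u_k^*)>R$. Let $Y\subset E^*$ be the annihilator of $\{c_k\colon k<n\}$, and let $\tilde z\in E^{**}$ be a norm-preserving extension of $z|_Y$. Then $z-\tilde z$ vanishes on $Y$, so it is a linear combination of $c_1,\dots,c_{n-1}$ and lies in $E$. Thus $\|z|_Y\|=\|\tilde z\|\geq\delta$, and we can pick $u_n^*\in Y$ with $\|u_n^*\|\leq 2R/\delta$ and $z(u_n^*)>R$. Since $z$ is in the \ws-closure of $C$, some $c_n\in C$ satisfies $u_k^*(c_n)>R$ for all $k\leq n$.
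\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C:=A-B$. Since $\inf(x^*,C)=\inf(x^*,A)-\sup(x^*,B)$, the hypothesis gives:
\begin{equation}
\label{eq:attain}
\text{every $x^*\in E^*$ with $\inf(x^*,C)>0$ attains its infimum on $C$.}
\end{equation}
The sets $A$ and $-B$ are weakly closed and lie in translates of $C$, so it suffices to prove that $C$ is weakly relatively compact. Suppose it is not. As $C$ is convex and $d(0,C)>0$, the separation theorem provides $y_0^*\in E^*$ with $\inf(y_0^*,C)=2$. Put $M:=\sup(y_0^*,C)$, and take $(u_n^*)$ and $(c_m)$ from Lemma \ref{lem:triangular} with $R=M+1$.

Let $(v_n^*)$ be a convex block subsequence of $(u_n^*)$ that \ws-converges to some $u^*$, and define
\[ d_n^*:=y_0^*+u^*-v_n^*. \]
This sequence is bounded. For $c\in C$ we have $d_n^*(c)\to y_0^*(c)\geq2$, which gives condition (i) of Proposition \ref{pro:key}. For fixed $m$, the blocks being disjoint, $v_n^*(c_m)=0$ for all large $n$; hence $u^*(c_m)=0$. For fixed $n$, the blocks being finite, $v_n^*(c_m)>M+1$ for all large $m$; hence $d_n^*(c_m)\leq-1$ for all large $m$. This gives (ii). The functional provided by Proposition \ref{pro:key} now contradicts \eqref{eq:attain}.
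\end{proof}

\section{Arbitrary Banach spaces}
\label{sec:general}

Without block compactness the limit $u^*$ is not available in advance. Following James \cite{jam} and Pryce \cite{pry}, we use a \ws-cluster point chosen at the end, and control it by passing to nested subsequences. Here the subsequences are selected in the same induction as the coefficients.

\begin{thm}[Moors \cite{moo17}]
\label{thm:general}
Theorem \ref{thm:main} holds without the assumption on the dual unit ball.
\end{thm}

\begin{proof}
The first paragraph of the preceding proof did not use that assumption. We keep its $C$, $y_0^*$, $M$, $(u_n^*)$ and $(c_m)$, and again contradict \eqref{eq:attain}.

We construct infinite sets $\N=S_1\supset S_2\supset\cdots$, indices $k_n\in S_n$ with $k_n\geq n$, numbers $t_n>0$ and points $a_n\in C$. Write $v_n^*:=u_{k_n}^*$ and consider the bounded functions on $C$
\[ h_n:=\liminf_{k\in S_n}u_k^*,\qquad \varphi_0:=y_0^*,\qquad \varphi_n:=y_0^*+\sum_{j=1}^n t_j\,(y_0^*+h_n-v_j^*). \]
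The requirements are:
\begin{enumerate}
\item[(a)] $\inf(\varphi_n,C)=1+2^{-n}$;
\item[(b)] $\varphi_n(a_n)<1+2^{1-n}$ and $\lim_{k\in S_{n+1}}u_k^*(a_n)=h_n(a_n)$.
\end{enumerate}
At step $n$ the set $S_n$ is known; take any $k_n\in S_n$ with $k_n\geq n$. The number $\inf(\varphi_n,C)$ depends continuously on $t_n\geq0$. For $t_n=0$ it is at least $1+2^{1-n}$, because shrinking the index set can only increase a lower limit, so that $\varphi_n\geq\varphi_{n-1}$. On the other hand $h_n(c_m)=0$ for all $m$, and evaluation at $c_m$ with $m\geq\max_{j\leq n}k_j$ gives
\begin{equation}
\label{eq:bound}
\inf(\varphi_n,C)\leq M-(t_1+\dots+t_n).
\end{equation}
So some $t_n>0$ satisfies (a). We then choose $a_n$, and after it $S_{n+1}\subset S_n$, to satisfy (b).

By (a) and \eqref{eq:bound}, $\sum_jt_j<\infty$. Put
\[ r_n:=\sum_{j>n}t_j,\qquad w_n^*:=\frac1{r_n}\sum_{j>n}t_jv_j^*, \]
and let $u^*$ be a \ws-cluster point of the bounded sequence $(w_n^*)$. Then $\liminf_jv_j^*\leq u^*\leq\limsup_jv_j^*$ pointwise. Since $k_j\to\infty$ and $k_j\in S_{n+1}$ for $j>n$, it follows that $u^*\geq h_n$ on $C$, with equality at $a_n$ by (b). Therefore the functional
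\[ y_n^*:=y_0^*+\sum_{j=1}^nt_j\,(y_0^*+u^*-v_j^*) \]
dominates $\varphi_n$ on $C$ and agrees with it at $a_n$, whence $1<\inf(y_n^*,C)<1+2^{1-n}$. The norm limit $y^*$ of $(y_n^*)$ thus has $\inf(y^*,C)=1$. Given $c\in C$, the choice of $u^*$ yields an $n$ with $w_n^*(c)<u^*(c)+y_0^*(c)$, and then
\[ y^*(c)=y_n^*(c)+r_n\,(y_0^*+u^*-w_n^*)(c)>1. \]
This contradicts \eqref{eq:attain}.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item Theorem \ref{thm:general} contains James' theorem: if $E\neq\{0\}$, translate the given set $A$ away from the origin and take $B=\{0\}$. Lemma \ref{lem:triangular} and Section \ref{sec:general} therefore give a complete proof of it in every real Banach space.

\item The same choice of coefficients proves Simons' inequality \cite{sim} (compare \cite{oja}): \emph{if $(g_n)$ is a uniformly bounded sequence of real functions on a nonempty set $X$, and each $\sum_n\lambda_ng_n$ with $\lambda_n\geq0$ and $\sum_n\lambda_n=1$ attains its supremum, then}
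\[ \inf\big\{\sup(g,X)\colon g\in\co\{g_n\colon n\in\N\}\big\}\leq\sup\big(\limsup_ng_n,X\big). \]
Indeed, suppose this fails. After subtracting a constant, the left side is some $\theta>0$ and the right side is negative. Choose $t_n>0$ successively with $\sup(t_1g_1+\dots+t_ng_n,X)=1-2^{-n}$. Then $\theta\sum_nt_n\leq1$, so $g:=\sum_nt_ng_n$ converges uniformly and has supremum $1$. At each point the partial sums are less than $1$ and eventually decreasing. Hence $g/\sum_nt_n$ does not attain its supremum, a contradiction.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{cop}
B.~Cascales, J.~Orihuela and A.~P\'erez, \emph{One-side James' compactness theorem}, arXiv:1508.00496 (2015).

\bibitem{fon-lin}
V.~P. Fonf and J.~Lindenstrauss, \emph{Boundaries and generation of convex sets}, Israel J. Math. \textbf{136} (2003), 157--172.

\bibitem{jam}
R.~C. James, \emph{Weakly compact sets}, Trans. Amer. Math. Soc. \textbf{113} (1964), 129--140.

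\bibitem{jam64}
R.~C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.

\bibitem{jam72}
R.~C. James, \emph{Reflexivity and the sup of linear functionals}, Israel J. Math. \textbf{13} (1972), 289--300.

\bibitem{kal}
O.~F.~K. Kalenda, \emph{(I)-envelopes of unit balls and James' characterization of reflexivity}, Studia Math. \textbf{182} (2007), 29--40.

\bibitem{moo11}
W.~B. Moors, \emph{An elementary proof of James' characterization of weak compactness}, Bull. Aust. Math. Soc. \textbf{84} (2011), 98--102.

\bibitem{moo17}
W.~B. Moors, \emph{On a one-sided James' theorem}, J. Math. Anal. Appl. \textbf{449} (2017), 528--530.

\bibitem{moo-whi}
W.~B. Moors and S.~J. White, \emph{James' weak compactness theorem: an exposition}, arXiv:1705.06406 (2017).

\bibitem{mor}
M.~Morillon, \emph{A new proof of James' sup theorem}, Extracta Math. \textbf{20} (2005), 261--271; arXiv:math/0505176.

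\bibitem{oja}
E.~Oja, \emph{A proof of the Simons inequality}, Acta Comment. Univ. Tartu. Math. \textbf{2} (1998), 27--28.

\bibitem{ori}
J.~Orihuela, \emph{Conic James' compactness theorem}, J. Convex Anal. \textbf{25} (2018), 1335--1344.

\bibitem{pry}
J.~D. Pryce, \emph{Weak compactness in locally convex spaces}, Proc. Amer. Math. Soc. \textbf{17} (1966), 148--155.

\bibitem{sim}
S.~Simons, \emph{A convergence theorem with boundary}, Pacific J. Math. \textbf{40} (1972), 703--708.

\end{thebibliography}

\end{document}
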